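# The minimizers of the tangentially anchored nematic ball are bipolar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Zarnescu proved that minimizers of the $K_{13}$ energy with tangential anchoring are continuous off a set of zero length. We determine all minimizers on the ball. They are the rotations of one axially symmetric, twist-free field, which is smooth except at two antipodal boundary points. This proves a conjecture of Bronsard, Colinet and Stantejsky. We deduce that on every domain $C^2$-close to a ball, every minimizer has exactly two singular points, both on the boundary.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded $C^2$ domain with outer normal $\nu$, and let $\kappa\in\mathbb R$. Under tangential anchoring, Day and Zarnescu [DZ] reduce the $K_{13}$ energy to
$$\mathcal G(u)=\int_\Omega|\nabla u|^2-\kappa\int_{\partial\Omega}u\cdot\partial_u\nu$$
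on the class
$$\mathcal U(\Omega)=\{u\in H^1(\Omega;\mathbb S^2):u\cdot\nu=0\text{ on }\partial\Omega\}.$$
A point of $\overline\Omega$ is *singular* if $u$ is not continuous in any neighbourhood of it. On the unit ball $\mathbb B$ we have $\mathcal G(u)=\int|\nabla u|^2-4\pi\kappa$.

### Previous results

* The singular set of a minimizer has zero $\mathcal H^1$ measure [DZ, Theorem 1.3].
* For $\kappa=0$, monotonicity and partial regularity go back to Scheven [S]. For $\kappa=0$ and smooth domains bounded by a topological sphere, Tai and Yu [TY] prove that the singular set is finite. They also show that the numbers of interior and of boundary singularities are even, and they classify the boundary tangent maps.
* On the ball, Bronsard, Colinet and Stantejsky [BCS] prove finiteness. They obtain axial symmetry and exactly two singularities *under additional hypotheses on the minimizer*, such as the vanishing of its azimuthal component on $\partial\mathbb B$. They conjecture that these hypotheses are unnecessary.

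These results do not determine the number of singularities or exclude interior ones, even on the ball.

### New results

**Theorem 1.** *There is a field $u_*=\cos\psi\,e_3-\sin\psi\,e_\rho\in\mathcal U(\mathbb B)$, with $\psi=\psi(\rho,z)$ in cylindrical coordinates, which has the following properties. For $n\in\mathbb S^2$ put $u_n(X)=Ru_*(R^{-1}X)$, where $R\in SO(3)$ and $Re_3=n$.*

1. *For every $\kappa$, the minimizers of $\mathcal G$ in $\mathcal U(\mathbb B)$ are exactly the fields $u_n$.*
2. *The field $u_n$ is smooth on $\overline{\mathbb B}\setminus\{\pm n\}$, and near $\pm n$,*
$$u_n(X)=\mp\frac{X\mp n}{|X\mp n|}+O(|X\mp n|).$$
3. *There is a continuous function $\gamma>0$ on $\mathbb B\times\mathbb S^2$ such that every $u\in\mathcal U(\mathbb B)$ can be written as $u(X)=u_{n(X)}(X)$ with*
$$\int_{\mathbb B}|\nabla u|^2\ge\int_{\mathbb B}|\nabla u_*|^2+\int_{\mathbb B}\gamma(X,n(X))\,|\nabla n|^2. \tag{1.1}$$

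**Theorem 2.** *Fix $\kappa\in\mathbb R$.*

1. *On every bounded $C^2$ domain, every minimizer of $\mathcal G$ has finitely many singular points.*
2. *If $\Omega=T(\mathbb B)$ and $\|T-\mathrm{id}\|_{C^2(\overline{\mathbb B})}$ is small enough, every minimizer has exactly two singular points. Both lie on $\partial\Omega$, and they become antipodal as $T\to\mathrm{id}$.*

Theorem 2(1) extends the known finiteness theorems to the full setting of [DZ] by standard methods. The main contributions are Theorem 1 and Theorem 2(2).

Theorem 1(1) also holds for the Oseen–Frank energy with $0<K_1=K_3\le K_2$. On $\mathcal U(\mathbb B)$ that energy equals
$$K_1\int|\nabla u|^2+(K_2-K_1)\int(u\cdot\operatorname{curl}u)^2$$
plus a constant, and $u_n\cdot\operatorname{curl}u_n=0$.

### Method

We show that the graphs of the $u_n$ foliate $\mathbb B\times\mathbb S^2$, and we construct one null Lagrangian that calibrates all of them. The framework is the classical theory of fields of extremals [GH]. The use of a quadratic null Lagrangian is inspired by Lin's proof [L] that $X/|X|$ is minimizing. The profile $\psi$ is not explicit, so we estimate it against the bispherical trial field used in [W] and [BCS].

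## 2. The bipolar profile

Let $r=|X|$ and let $\vartheta$ be the polar angle. Introduce bispherical coordinates by
$$z+i\rho=\tanh\frac{\tau+i\sigma}2,\qquad \tau\in\mathbb R,\quad 0\le\sigma\le\frac\pi2.$$
We use the abbreviations
$$x=\cos\sigma,\quad y=\sin\sigma,\quad C=\cosh\tau,\quad S=\sinh\tau,\quad t=\tanh\tau,$$
$$\eta=1/C,\quad w=\eta x,\quad D=1+w,\quad H=\frac\eta D=\frac1{C+x}.$$
Then
$$z=HS=t/D,\qquad \rho=Hy,\qquad 1-r^2=2Hx,$$
$$dz^2+d\rho^2=H^2(d\tau^2+d\sigma^2),\qquad \partial_\vartheta=-Cy\,\partial_\tau+Sx\,\partial_\sigma. \tag{2.1}$$
The functions $\tau,x$ are smooth on $\overline{\mathbb B}\setminus\{\pm e_3\}$ and range over $\Sigma=\mathbb R\times[0,1]$. The boundary sphere is $x=0$ and the axis is $x=1$.

The trial angle $\psi_0=-\arg(1-(z+i\rho)^2)$ satisfies $|\psi_0|\le\sigma$ and
$$\sin\psi_0=yz,\qquad\cos\psi_0=x+Hy^2,$$
$$d\psi_0=\rho\,d\tau+z\,d\sigma,\qquad d\log H=-z\,d\tau+\rho\,d\sigma.$$
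On $\partial\mathbb B$ it equals $\pi/2-\vartheta$, which makes the field tangential. We shall solve the harmonic map equation
$$\Delta\psi=\frac{\sin\psi\cos\psi}{\rho^2}\tag{2.2}$$
with these boundary values. Since $H^2\Delta\psi_0=zx/y$, the equation for $\delta=\psi_0-\psi$ is
$$-H^2\Delta\delta+\frac{\delta}{y^2}=Hzy+\frac2{y^2}\int_0^\delta\sin^2(\psi_0-s)\,ds.\tag{2.3}$$

**Lemma 3.** *Equation (2.3) has a solution $\delta=xy\,\varepsilon$, where $\varepsilon$ is smooth on $\Sigma$, odd in $\tau$, and has bounded derivatives of all orders. For $\tau\ge0$,*
$$0\le\delta\le\psi_0,\qquad 0\le\varepsilon\le\frac1{5(1+x)}.$$

*Proof.* For $h=\delta/y$ the equation reads
$$\mathcal Ah=Hz+2\int_0^h\frac{\sin^2(\psi_0-ys)}{y^2}\,ds,\tag{2.4}$$
where
$$\mathcal A=-\partial_\tau^2+z\partial_\tau-y^2\partial_x^2+(4x+Hy^2)\partial_x+2-Hx.$$
Regard $x$ as the height function on the hemisphere $\mathbb S^4_+$, whose radial Laplacian is $y^2\partial_x^2-4x\partial_x$. Then $\mathcal A$ is uniformly elliptic on $\mathbb R\times\mathbb S^4_+$, with uniformly smooth coefficients and $2-Hx\ge3/2$.

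The right side of (2.4) is smooth in $(\tau,x,h)$ and nondecreasing in $h$. For $\tau\ge0$ and $0\le h\le\psi_0/y$ it is at most $Hz+2z^2h$. The bounded function $\psi_0/y$ solves (2.4), because $\psi=0$ solves (2.2).

We claim that $\bar h=x/(5(1+x))$ satisfies $\mathcal A\bar h\ge Hz+2z^2\bar h$. Since $1-z^2\ge2Hx$,
$$\mathcal A\bar h-2z^2\bar h\ge\frac{2+H(1-x+3x^2)}{5(1+x)}.$$
It therefore suffices to show $(2C+1+x+3x^2)(C+x)\ge5(1+x)S$. By $4S\le5C-3$, the difference of the two sides is at least
$$2C^2-\tfrac{21}4C+\tfrac{15}4+\left(\tfrac{19}4-\tfrac{13}4C\right)x+4x^2\ \ge\ 2s^2-\tfrac{13}4sx+4x^2\ \ge\ 0,$$
where $s=C-\frac43$. This proves the claim.

Start from $h_0=0$. Let $h_{i+1}$ be the bounded solution, vanishing at $x=0$, of (2.4) with $h_i$ on the right side. These functions are odd in $\tau$. On $\tau\ge0$ the maximum principle gives
$$0\le h_i\le h_{i+1}\le\min(\bar h,\psi_0/y).$$
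By elliptic estimates on unit pieces of the cylinder, they converge to a solution $h$ with bounded derivatives of all orders. Being rotationally symmetric on $\mathbb S^4_+$, it is smooth in $(\tau,x)$. Put $\varepsilon=h/x$. ∎

Define
$$\Lambda=\eta\sqrt D,\qquad F=\varepsilon/\Lambda,\qquad U=F_\tau,\qquad G=-F_x.$$

**Lemma 4.** *For $\tau\ge0$,*
$$0\le F\le2,\qquad 0\le\Lambda U\le\tfrac9{10},\qquad 0\le G\le t/2.$$

*Proof.* We have $H^{1/2}\delta=\eta^{3/2}xyF$ and the conformal identity
$$H^{5/2}\Delta\delta=\left(\partial_\tau^2+\partial_\sigma^2+\cot\sigma\,\partial_\sigma-\tfrac14\right)(H^{1/2}\delta).$$
Hence (2.3) becomes
$$-\mathcal LF=\frac t{xD^{5/2}}+\mathcal N,\tag{2.5}$$
where
$$\mathcal L=\partial_\tau^2-3t\partial_\tau+y^2\partial_x^2+\left(\frac2x-6x\right)\partial_x-4-\frac{15}4\eta^2,$$
$$\mathcal N(\tau,x,F)=2\int_0^Fk^2\,ds,\qquad k(\tau,x,s)=\frac{\sin(\psi_0-xy\Lambda s)}y.$$
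For $0\le s\le F$ we have $0\le k\le z\le t$. Thus $\mathcal N\le2z^2F$ and $0\le\mathcal N_F\le2t^2$. Subscripts on $\mathcal N$ and $k$ denote partial derivatives.

*A maximum principle.* Let
$$\mathcal P=\partial_\tau^2-3t\partial_\tau+y^2\partial_x^2+(2/x-c_0x)\partial_x-c,$$
with $c_0\in\{6,8\}$ and a function $c\ge2$. Suppose that $V=O(C)$ is smooth on $[0,\infty)\times[0,1]$ and that $\mathcal PV\le0$ for $x>0$. Suppose also that on $\tau=0$ either $V\ge0$ or $V_\tau=0$. We claim $V\ge0$.

Otherwise add a small positive multiple of $C^2$, which satisfies $\mathcal PC^2\le0$, so that a negative minimum is attained. There $V_\tau=0$ and $V_{\tau\tau}\ge0$. If $0<x\le1$ at the minimum, the terms with $x$-derivatives are nonnegative. If $x=0$, their lower limit as $x\downarrow0$ is nonnegative, because either $V_x>0$, or $V_x=0$ and $V_{xx}\ge0$. In both cases $-cV\ge-2V>0$ gives a contradiction.

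The functions $F,U,G$ are $O(C)$, and $F=G=U_\tau=0$ on $\tau=0$.

*The bound on $F$.* We have
$$(\mathcal L+2)(2-x/2)\le-1/x\le(\mathcal L+2)F,$$
so $F\le2$.

*Derivatives of $\mathcal N$.* For $0\le s\le F$ write $e=\Lambda s$, $\delta'=xye$ and $\psi'=\psi_0-\delta'$. Since $d\log\Lambda=\frac12(z-3t)\,d\tau-\frac12\rho\,d\sigma$,
$$k_\tau=\cos\psi'\left(H+\tfrac12ex(3t-z)\right),$$
$$-k_x=Hk+e\left(1+\tfrac12Hx\right)\cos\psi'+\frac{\sin\delta'-x\delta'\cos\psi'}{y^3}.$$
Both $\delta'$ and $\psi'$ lie in $[0,\sigma]$. So $x\delta'\le\sin\delta'\le\delta'$ and $x\le\cos\psi'\le1$, and the last fraction lies in $[0,ex]$. Therefore
$$0\le k_\tau\le\eta+\tfrac32ex,\qquad 0\le-k_x\le\eta+\tfrac54(1+x)e.$$
Using $\eta F\le\varepsilon\le1/(5(1+x))$ and $F\le2$, we obtain
$$0\le\mathcal N_\tau\le4\eta F+3x\varepsilon F\le\tfrac75,$$
$$0\le-\mathcal N_x\le4t\left(\eta F+\tfrac58(1+x)\varepsilon F\right)\le2t.$$

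*The bound on $U$.* Put $\mathcal P_1=\mathcal L-3\eta^2+\mathcal N_F$. Differentiating (2.5) in $\tau$ gives
$$-\mathcal P_1U=\frac{\eta^2}{xD^{5/2}}+\frac{5\eta t^2}{2D^{7/2}}+\frac{15}2\eta^2tF+\mathcal N_\tau .$$
Since $\eta t^2\le\frac25$ and $\eta t\le\frac12$, the right side lies in $[0,\,1/x+3.15]$. On the other hand,
$$-\mathcal P_1C\ge4C+\frac{23}{4C}\ge9,\qquad -\mathcal P_1\frac{(1-x)^2}4\ge\frac1x-1-4x(1-x)\ge\frac1x-2.$$
The maximum principle gives $0\le U\le\frac35C+\frac14(1-x)^2$. Hence
$$\Lambda U\le\left(1+\tfrac x2\right)\left(\tfrac35+\tfrac14(1-x)^2\right)\le\tfrac35+\tfrac3{10}x+\tfrac14(1-x)\le\tfrac9{10}.$$

*The bound on $G$.* Put $\mathcal P_2=\mathcal L-2x\partial_x-2/x^2-6+\mathcal N_F$. Differentiating (2.5) in $x$ gives
$$-\mathcal P_2G=\frac{t(1+\frac72w)}{x^2(1+w)^{7/2}}-\mathcal N_x\in\left[0,\ \frac t{x^2}+2t\right].$$
Since $-\mathcal P_2(t/2)\ge t/x^2+4t$, we conclude that $0\le G\le t/2$. ∎

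Define $u_*$ using $\psi=\psi_0-\delta$. The functions $\cos\psi$ and $\sin\psi/\rho$ are smooth in $(\tau,x)$, so $u_*$ is smooth away from $\pm e_3$.

Near the poles, $H\sim|X\mp e_3|$ and $|\varepsilon|\le2\Lambda=O(H)$. This proves Theorem 1(2). By interpolation, the first derivatives of $\varepsilon$ in $(\tau,x)$ also tend to zero as $|\tau|\to\infty$. Thus
$$|\nabla u_*|^2=|\nabla\psi|^2+\frac{\sin^2\psi}{\rho^2}=\frac{2+o(1)}{|X\mp e_3|^2}\qquad(X\to\pm e_3).\tag{2.6}$$
In particular $u_*\in\mathcal U(\mathbb B)$.

## 3. The key estimate

Set
$$\beta=\vartheta+\psi,\qquad A=\partial_\vartheta\beta,\qquad B=\frac{\sin\beta}{\sin\vartheta},\qquad J=A^2+B^2-2AB\cos\psi\ge0.$$

**Proposition 5.** *In the open ball, $A>0$ and $B\ge0.895\,C$. There is a smooth 1-form $\alpha$ on $\Sigma$, which changes sign under $\tau\mapsto-\tau$, such that*
$$d\alpha=\frac J\rho\,dz\wedge d\rho,\qquad |\alpha|<AB\quad\text{for }x>0.$$
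*Here the norm is the Euclidean one.*

*Proof.* **Step 1: formulas for $A$, $B$ and $J$.** Put
$$E=t\varepsilon,\qquad W=\Lambda U,\qquad\Gamma=t\Lambda G.$$
These functions are nonnegative and even in $\tau$, so in all estimates we may assume $\tau\ge0$. Lemmas 3 and 4, together with $y\sqrt{1+x}\le\frac54$, give
$$E\le\varepsilon\le\frac1{5(1+x)},\qquad x\varepsilon\le\frac1{10},\qquad x\varepsilon^2\le\frac1{100},\qquad W\le\frac9{10},$$
$$\Gamma\le\tfrac12\eta t^2\sqrt D\le\tfrac15\sqrt{1+x}\le\tfrac3{10},\qquad y\Gamma\le\min\left(\tfrac14,\tfrac58\eta\right).\tag{3.1}$$

From (2.1) and the identity $z+tHx=t$ we find $A=Cxa$ and $B=Cb$, where
$$a=1-x^2E+y^2(W-x\Gamma),$$
$$b=\cos\delta-x^2E\,\frac{\sin\delta}\delta=1-x^2E-x^2y^2\chi.$$
The last equality defines a smooth function $\chi$ with $0\le\chi\le\varepsilon^2/2$. In particular $\chi\le0.02$ and $x^2\chi\le0.005$. Hence $a>0$ and $0.895\le b\le1$.

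Define
$$m_0=1-2x^2E-xy^2\Gamma-x^2y^2\chi,\qquad m=1-2x^2E-xy^2\Gamma-\tfrac1{20}x^2y^2.$$
Multiplying the formulas for $a$ and $b$ gives
$$ab\ge m_0+y^2bW\ge m+y^2(bW+0.03x^2).\tag{3.2}$$
Also $0.73\le m\le m_0\le1$, because
$$1-m\le\tfrac x5+\tfrac3{10}x(1-x^2)+\tfrac1{80}\le\tfrac14+\tfrac1{80}.$$

Write $\cos\psi=x+y^2\ell$. The function $\ell$ is smooth and positive, and Taylor's formula at $\psi_0$ gives
$$\ell\ge H+xE/D-\tfrac12x^2\varepsilon^2.\tag{3.3}$$
We have $\rho^{-1}J\,dz\wedge d\rho=Cj\,dx\wedge d\tau$ with $j=J/(C^2Dy^2)\ge0$. Explicitly,
$$Dj=b^2-2x\ell ab+x^2y^2(W+x^2\chi-x\Gamma)^2,\tag{3.4}$$
so $j$ is smooth on $\Sigma$.

**Step 2: a trial form.** Let
$$\bar\alpha=C(p\,d\tau+q\,d\sigma),\qquad p=\frac{xm}D,\qquad q=\frac{tx^2y}D\left(W+\frac15\right).$$
This form is smooth on $\Sigma$, since $y\,d\sigma=-dx$. By (3.2),
$$(ab)^2-m^2\ge2my^2(bW+0.03x^2)\ge y^2(1.3\,W+0.04x^2)\ge x^2y^2\left(W+\tfrac15\right)^2.$$
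Therefore
$$|\bar\alpha|=\frac CH\sqrt{p^2+q^2}\le C^2xab=AB.\tag{3.5}$$
Its differential is $d\bar\alpha=C\bar j\,dx\wedge d\tau$, where $\bar j=p_x+C^{-1}(Cq/y)_\tau$.

**Step 3: $\bar j>j$ for $x>0$.** Write
$$p=\frac xD-\frac{t\eta}{\sqrt D}(2x^3F+x^2y^2G)-\frac{x^3y^2}{20D},\qquad \frac{Cq}y=\frac{tx^2U}{\sqrt D}+\frac{Sx^2}{5D}.$$
Equation (2.5) says that
$$\partial_x(2x^3F+x^2y^2G)=x^2\left[U_\tau-3tU+\left(2-\tfrac{15}4\eta^2\right)F+\mathcal N\right]+\frac{tx}{D^{5/2}}.$$
Thus the terms containing $U_\tau$ cancel in $\bar j$. We now use
$$(t/\sqrt D)_\tau\ge\eta^2/\sqrt D,\qquad (S/D)_\tau\ge C/D,\qquad 3t^2+\eta^2\ge1,\qquad \mathcal N\le2z^2F$$
to obtain
$$\begin{aligned}D\bar j\ge{}&\frac1D-\frac{t^2w}{D^2}+x^2E\left(\tfrac{15}4\eta^2-2-2z^2+Hx\right)\\&+\tfrac12Hx^2y^2\Gamma+x^2\left(W+\tfrac1{20}+\tfrac14x^2\right).\end{aligned}\tag{3.6}$$

In (3.4), use $b\le1-x^2E$, then $ab\ge m_0$, then (3.3). This gives
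$$Dj\le1-2Hx-x^2E\left(2-4Hx+\frac2D\right)+2Hx^2y^2\Gamma+x^2\mathcal R,\tag{3.7}$$
where
$$\begin{aligned}\mathcal R={}&5x^2E^2+2xy^2E\Gamma+\left(2x^2y^2E\chi+2Hxy^2\chi+x\varepsilon^2\right)\\&+y^2(W+x^2\chi-x\Gamma)^2.\end{aligned}$$
By (3.1), the four terms of $\mathcal R$ are bounded as follows:

* the first by $x/20$;
* the second by $\frac2{25}x(1-x)\sqrt{1+x}\le\frac2{25}x(1-\frac x2)$;
* the third by $0.002+0.01+0.01$;
* the fourth by $(W+0.005)^2+x^2/16\le W+0.001+x^2/16$.

Hence
$$\mathcal R\le W+0.023+0.13x+0.023x^2.$$

Subtract (3.7) from (3.6), using $1/D=1-Hx$:
$$\begin{aligned}D(\bar j-j)\ge{}&\left[\frac wD-\frac{t^2w}{D^2}-\frac32Hx^2y^2\Gamma\right]+x^2E\left[\frac{15}4\eta^2+\frac2D-2z^2-3Hx\right]\\&+x^2(0.027-0.13x+0.227x^2).\end{aligned}$$
The first bracket is nonnegative, since
$$\frac wD-\frac{t^2w}{D^2}=\frac{\eta^2x(\eta+x)}{D^2}\ge\frac{w^2}D=Hx^2\eta\quad\text{and}\quad y\Gamma\le\tfrac58\eta.$$
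As $z\le1/D$, the second bracket is at least
$$\frac{15}4\eta^2-\frac{w(1+3w)}{(1+w)^2}\ge\frac{15}4\eta^2-w-w^2\ge\frac{11}4\eta^2-\eta x\ge-\frac{x^2}{11}.$$
With $xE\le\frac1{10}$ we conclude that
$$D(\bar j-j)\ge x^2(0.027-0.14x+0.227x^2).$$
The quadratic has negative discriminant, so $\bar j>j$ for $x>0$.

**Step 4: correcting the differential.** The form $\bar\alpha$ vanishes along the solutions of
$$\frac{d\tau}{dx}=\frac{tx(W+\frac15)}m.$$
The right side is smooth and bounded. Label each solution by its value $s$ at $x=0$. Then $(s,x)$ are global smooth coordinates on $\Sigma$ with $\tau_s>0$. In them $\bar\alpha=\bar P\,ds$, where $\bar P(s,0)=0$ and $\bar P_x=C\bar j\tau_s$.

Set
$$\alpha=P\,ds,\qquad P(s,x)=\int_0^x(Cj\tau_s)(s,x')\,dx'.$$
This form has the required differential and symmetry. For $x>0$, Step 3 gives $0\le P<\bar P$, and so (3.5) gives $|\alpha|<AB$. ∎

## 4. Proof of Theorem 1

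### 4.1. The field of extremals

Write $X=r\omega$ with $0<r<1$. For $n\ne\pm\omega$, write
$$n=\cos\vartheta\,\omega-\sin\vartheta\,N,$$
where $0<\vartheta<\pi$ and $N\perp\omega$ is a unit vector. Then
$$u_n(X)=\cos\beta\,\omega-\sin\beta\,N,\qquad\beta=\beta(r,\vartheta).$$
We have $\beta(r,0)=0$, $\beta(r,\pi)=\pi$ and $A,B>0$. Hence $(X,n)\mapsto(X,u_n(X))$ is a diffeomorphism of $(\mathbb B\setminus\{0\})\times\mathbb S^2$. Every $u\in\mathcal U(\mathbb B)$ therefore has the form $u_{n(X)}(X)$, with $n\in H^1_{\rm loc}(\mathbb B\setminus\{0\};\mathbb S^2)$.

On the set $n\ne\pm\omega$, put $N'=\omega\times N$ and
$$\varphi_1=N\cdot d\omega,\qquad\varphi_2=N'\cdot d\omega,\qquad\varphi_3=N'\cdot dN.$$
These forms satisfy $d\varphi_2=\varphi_1\wedge\varphi_3$ and $d\varphi_3=-\varphi_1\wedge\varphi_2$. Define also
$$\pi_1=d\vartheta-\varphi_1,\qquad \pi_2=\sin\vartheta\,\varphi_3-\cos\vartheta\,\varphi_2,$$
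$$\theta_1=\psi_r\,dr+\psi_\vartheta\varphi_1,\qquad\theta_2=\frac{\sin\psi}{\sin\vartheta}\,\varphi_2.$$
Pull these forms back by the graph of a map $u$. Then $(dr,r\varphi_1,r\varphi_2)$ is an oriented orthonormal coframe. Differentiating the formulas for $n$ and $u$ gives
$$|\nabla n|^2=|\pi_1|^2+|\pi_2|^2,\qquad|\nabla u|^2=|\theta_1+A\pi_1|^2+|\theta_2+B\pi_2|^2.\tag{4.1}$$

### 4.2. The calibration

Write $\alpha=\alpha_1dr+\alpha_2d\vartheta$, so that $d\alpha=(J/\sin\vartheta)\,dr\wedge d\vartheta$. Put
$$e_0=r^2\psi_r^2+\psi_\vartheta^2+\frac{\sin^2\psi}{\sin^2\vartheta},$$
$$\mu=-2B\sin\psi\,dr+2\sin\vartheta\,\alpha,$$
$$\lambda=(e_0-2A\psi_\vartheta-2B\sin\psi\cot\vartheta)\,dr+2r^2A\psi_r\,d\vartheta+2\cos\vartheta\,\alpha.$$
From $A=1+\psi_\vartheta$ and $B=\cos\psi+\cot\vartheta\sin\psi$ we get $(B\sin\psi)_\vartheta=A\psi_\vartheta-J$. It follows that
$$d\mu=2(A\psi_\vartheta-\alpha_1\cos\vartheta)\,dr\wedge d\vartheta,$$
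$$d\lambda=\left[2\alpha_1\sin\vartheta+2Ar^2\left(\Delta\psi-\frac{\sin\psi\cos\psi}{\rho^2}\right)\right]dr\wedge d\vartheta=2\alpha_1\sin\vartheta\,dr\wedge d\vartheta.$$

Consider the closed 3-form $\Xi=d(\mu\wedge\varphi_2+\lambda\wedge\varphi_3)$. Expanding it gives
$$\begin{aligned}\Xi={}&e_0\,dr\wedge\varphi_1\wedge\varphi_2+2Ar^2\psi_r\,\pi_1\wedge\varphi_1\wedge\varphi_2+2A\psi_\vartheta\,dr\wedge\pi_1\wedge\varphi_2\\&+2B\frac{\sin\psi}{\sin\vartheta}\,dr\wedge\varphi_1\wedge\pi_2+2(\alpha_1dr+\alpha_2\varphi_1)\wedge\pi_1\wedge\pi_2.\end{aligned}$$
Let $\Xi_u\,dX$ be its pullback by the graph of $u$. The first four terms contribute
$$|\theta_1|^2+|\theta_2|^2+2A\,\theta_1\cdot\pi_1+2B\,\theta_2\cdot\pi_2$$
to $\Xi_u$. The last term contributes at most $2|\alpha||\pi_1||\pi_2|$. By (4.1) and Proposition 5,
$$|\nabla u|^2-\Xi_u\ge\gamma|\nabla n|^2,\qquad\gamma=\left(1-\frac{|\alpha|}{AB}\right)\min(A,B)^2>0.\tag{4.2}$$
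For $u=u_*$ we have $\pi_1=\pi_2=0$, so $\Xi_{u_*}=|\nabla u_*|^2$.

It remains to compare the integrals of $\Xi_u$ and $\Xi_{u_*}$. We do this without assuming any regularity of $u$ beyond $H^1$.

### 4.3. Stokes' formula

Write $\lambda=\lambda_1dr+\lambda_2d\vartheta$ and set
$$v=\int_0^r\lambda_1(r',0)\,dr'+\int_0^\vartheta\lambda_2(r,\vartheta')\,d\vartheta',\qquad g=-2\int_0^\vartheta\alpha_1\sin\vartheta'\,d\vartheta'.$$
Then $\lambda=dv+g\,dr$. Hence $\Xi=d\Theta$, where
$$\Theta=v\,\varphi_1\wedge\varphi_2+\mu\wedge\varphi_2+g\,dr\wedge\varphi_3.$$
The symmetry of $\alpha$ gives $\alpha_1(r,\pi-\vartheta)=-\alpha_1(r,\vartheta)$. So $g$ vanishes at both $\vartheta=0$ and $\vartheta=\pi$.

Let $f=u\cdot\omega=\cos\beta$ and $u_T=u-f\omega$. Across $\vartheta=0$ and $\vartheta=\pi$, the functions $A,B,\alpha_1,v,g$ extend smoothly and evenly, and $\psi,\alpha_2$ extend smoothly and oddly. A smooth function of $\beta$ that is even about $0$ and $\pi$ is a smooth function of $\cos\beta$. Therefore $v$, $g/\sin^2\beta$ and the coefficients in
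$$\frac\mu{\sin\beta}=\mu_1\,dr+\mu_2\,df,\qquad\mu_2=-\frac{2\alpha_2}{AB\sin\beta},$$
are smooth functions of $(r,f)\in(0,1)\times[-1,1]$.

Moreover, $\varphi_1\wedge\varphi_2$ is the area form in the variable $\omega$, and
$$\sin\beta\,\varphi_2=-(\omega\times u)\cdot d\omega,\qquad\sin^2\beta\,\varphi_3=(\omega\times u)\cdot du_T.$$
These formulas extend $\Theta$ to a smooth form on $\{0<|X|<1,\ |u|\le1\}$. In particular (4.2), which is an algebraic inequality in $(X,u,\nabla u)$, holds by continuity also where $u=\pm\omega$.

Each term of the extended $\Theta$ contains at most one factor $du$. So each term of $d\Theta$ contains at most two. When $u$ is mollified, the pullbacks of both forms therefore converge in $L^1_{\rm loc}$, and Stokes' formula passes to the limit. For almost all $r_1<r_2$,
$$\int_{r_1<|X|<r_2}\Xi_u=I_u(r_2)-I_u(r_1),\tag{4.3}$$
where
$$I_u(r)=\int_{\mathbb S^2}\left(v-\mu_2\,u_T\cdot\nabla_\omega f\right)=\int_{\mathbb S^2}\left(v+M\operatorname{div}_\omega u_T\right),\qquad M=\int_0^f\mu_2\,df'.$$
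Since $|\alpha_2|\le rAB$, we have $|M|\le2r|\arcsin f|\le\pi r|f|$.

### 4.4. The boundary terms

Near $r=0$ we have $v=O(r)$, so $|I_u(r)|\lesssim r+r^2\int_{\mathbb S^2}|\nabla u|$. Hence
$$\int_0^{1/2}|I_u(r)|\,\frac{dr}r<\infty.\tag{4.4}$$

Now consider $r$ near $1$. For $\tau\ge0$ we have $\vartheta\le\beta\le\vartheta+\psi_0\le\pi/2$, and so
$$\cot\beta\ge\cot(\vartheta+\psi_0)=\frac{1-r^2}{1+r^2}\cot\vartheta\ge(1-r)\cot\vartheta.$$
By symmetry, $B|\cos\vartheta|\le|f|/(1-r)$ everywhere. Since $B\sin\vartheta\le1$, this gives $B\le1+|f|/(1-r)$. By Lemma 3 we also have $|\psi_r|\lesssim1/H\lesssim B$. Thus
$$|\partial_\beta v|=\frac{|\lambda_2|}A\le2|\psi_r|+2B\lesssim1+\frac{|f|}{1-r}.$$

Let $v_0(r)$ be the value of $v$ at $f=0$. Then
$$|I_u(r)-4\pi v_0(r)|\lesssim\int_{\mathbb S^2}\left(|f|(1+|\nabla u|)+\frac{f^2}{1-r}\right).$$
The anchoring condition says that $f$ has zero trace. By Hardy's inequality, $f/(1-r)$ is square integrable near $\partial\mathbb B$. Therefore
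$$\int_{1/2}^1|I_u(r)-4\pi v_0(r)|\,\frac{dr}{1-r}<\infty.\tag{4.5}$$

Apply (4.4) and (4.5) to both $u$ and $u_*$. We obtain sequences $r_1\to0$ and $r_2\to1$, admissible in (4.3), along which $I_u-I_{u_*}\to0$. Integrating (4.2) over these shells and passing to the limit proves (1.1).

All the $u_n$ have the same energy, so they are all minimizers. Conversely, for a minimizer (1.1) forces $\nabla n=0$ on the connected set $\mathbb B\setminus\{0\}$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

The blow-up argument follows the treatment of interior singularities in [AL] and [HL2]. We consider minimizers either on one fixed domain or on domains in a small $C^2$-neighbourhood of $\mathbb B$. Their energies are bounded, and all constants below are uniform.

### 5.1. Monotonicity and a regularity criterion

At $p\in\partial\Omega$, flatten the boundary by a $C^2$ chart whose differential at $p$ is an isometry. Rotate the values of $u$ by a $C^1$ field of rotations taking $\nu$ to $-e_3$. The resulting map $V$ on a half-ball has $V_3=0$ on the flat face.

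The surface energy in $\mathbb B_r^+$ is $O(r^2)$, and $2|\nabla V|\le r|\nabla V|^2+1/r$. So minimality gives, for small $r$,
$$\int_{\mathbb B_r^+}|\nabla V|^2\le(1+cr)\int_{\mathbb B_r^+}|\nabla\tilde V|^2+cr^2\tag{5.1}$$
for every unit field $\tilde V$ that equals $V$ on the curved face and has $\tilde V_3=0$ on the flat face.

Comparison with the homogeneous extension shows that
$$\Phi(r)=\left(\frac1r+c\right)\int_{\mathbb B_r^+}|\nabla V|^2+cr$$
satisfies
$$\Phi'(r)\ge\frac1r\int_{\partial\mathbb B_r\cap\{X_3>0\}}|\partial_rV|^2.\tag{5.2}$$
Together with interior monotonicity, this bounds the scaled energy $r^{-1}\int_{\Omega\cap\mathbb B_r(q)}|\nabla u|^2$ uniformly in $q$ and $r$.

We use three published results.

* In the interior, singularities are isolated. Bounded scaled energy and small mean-square oscillation on a ball imply a Hölder estimate on a smaller ball [SU].
* At a boundary point, small scaled energy at a small radius implies energy decay, and hence a Hölder estimate on a smaller ball. The constants depend only on $\kappa$ and the $C^2$ bounds of the boundary [DZ, Lemma 3.12 and Theorem 3.13].
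* Let $\phi\in H^1(\mathbb S^2_+;\mathbb S^2)$ have energy $\mathcal E$, with $\phi_3=0$ on the equator. For a constant vector $\xi$ put $\mathcal W=\int_{\mathbb S^2_+}|\phi-\xi|^2+\int_{\partial\mathbb S^2_+}|\phi-\xi|^2$. There are universal $c_1,c_2,k>0$ such that, if $0<s<1$ and $\mathcal E\mathcal W\le c_1s^k$, then $\phi$ has a unit extension to $\mathbb B_1^+$ with zero third component on the flat face and energy at most $s\mathcal E+c_2s^{-k}\mathcal W$ ([HL1], as stated in [DZ, Lemma 3.10]).

They yield the following criterion.

**(R)** *Suppose $q\in\partial\Omega$ or $\mathbb B_r(q)\subset\Omega$. If $r$ and $r^{-3}\int_{\Omega\cap\mathbb B_r(q)}|u-\xi|^2$ are small enough for some constant $\xi$, then $u$ satisfies a uniform Hölder estimate on a proportionally smaller ball.*

In the interior this is the first result. At the boundary, trace interpolation and Fubini's theorem give a hemisphere on which, after scaling, $\mathcal E$ is bounded and $\mathcal W$ is small. The third result and (5.1) then make the scaled energy small, so the second result applies.

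### 5.2. Blow-up

**Lemma 6.** *Let $u^k$ be minimizers, $p_k$ boundary points with associated $V^k$ and $\Phi_k$, and let $r_k\to0$. Suppose that*
$$\Phi_k(Rr_k)-\Phi_k(r_k/R)\to0\quad\text{for every }R>1.$$
*Then along a subsequence $V^k(r_k\,\cdot)$ converges weakly to $\phi(X/|X|)$, where $\phi:\mathbb S^2\to\mathbb S^2$ is smooth, harmonic, and commutes with reflection in $\{X_3=0\}$. For large $k$ in this subsequence, $u^k$ has no singular point at distance $r_k$ from $p_k$.*

*Proof.* By (5.2), a subsequence converges weakly in $H^1$ and strongly in $L^2$ on bounded sets to a $0$-homogeneous unit field $V$.

Let $\zeta$ be a test function, vanishing on $\{X_3=0\}$ if $i\in\{1,2\}$. In (5.1), use the competitor obtained by rotating the values about $e_i$ through the angle $s\zeta$. Letting $k\to\infty$ and then $s\to0^\pm$ gives
$$\int_{\{X_3>0\}}(V\times\nabla V)_i\cdot\nabla\zeta=0.$$
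Extend $V_1,V_2$ evenly and $V_3$ oddly. The extension satisfies $\operatorname{div}(V\times\nabla V)=0$, so it is weakly harmonic. Its restriction $\phi$ to $\mathbb S^2$ is smooth, because weakly harmonic maps from a surface to a sphere are smooth [H].

The limit is thus continuous at every point with $|X|=1$. Strong $L^2$ convergence and (R) give the last assertion. ∎

At a singular boundary point,
$$\Phi(0+)\ge4\pi.\tag{5.3}$$
Indeed, apply Lemma 6 with $u$ and $p$ fixed. By (R), the limit $\phi$ is nonconstant. A nonconstant harmonic map $\mathbb S^2\to\mathbb S^2$ has $\int|\nabla\phi|^2\ge8\pi$, so lower semicontinuity gives (5.3).

### 5.3. Conclusion

*Part 1.* Singular points cannot accumulate in $\Omega$. If singular points $q_k\ne p$ converged to $p\in\partial\Omega$, Lemma 6 with $r_k=|q_k-p|$ would give a contradiction. Hence the singular set is finite.

*Part 2.* Let $T_k\to\mathrm{id}$ in $C^2$, and let $u^k$ minimize on $\Omega_k=T_k(\mathbb B)$. It suffices to prove the conclusion along a subsequence. The map
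$$u\mapsto\frac{DT_k\,u}{|DT_k\,u|}\circ T_k^{-1}$$
is a bijection $\mathcal U(\mathbb B)\to\mathcal U(\Omega_k)$, and it changes $\mathcal G$ by $o(1)$ on bounded sets. So the pullbacks of the $u^k$ form a minimizing sequence on $\mathbb B$. By Theorem 1, a subsequence converges strongly in $H^1$ to some $u_n$.

By (R), on each compact subset of $\overline{\mathbb B}\setminus\{\pm n\}$ the pullbacks are eventually continuous and converge uniformly. The tangent field $u_n|_{\partial\mathbb B}$ has index one at each pole. Hence $u^k$ has singular boundary points $p_k^\pm\to\pm n$.

Suppose there were further singular points $q_k$ along a subsequence. We may assume $q_k\to n$. Put $r_k=|q_k-p_k^+|$ and centre $\Phi_k$ at $p_k^+$. Strong convergence and (2.6) give
$$\lim_{r\to0}\ \limsup_{k\to\infty}\Phi_k(r)=4\pi.$$
With (5.2) and (5.3), this implies $\Phi_k(Rr_k)\to4\pi$ for every $R>0$. Lemma 6 now contradicts the singularity of $q_k$. Thus $p_k^+$ and $p_k^-$ are the only singular points. ∎
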